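\documentclass[twocolumn,amsmath,amssymb,10pt,aps]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\id}{{\rm id}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{Multipartite dynamical maps and P- vs. CP-divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tensor square of a dynamical map is known to be P-divisible only if the map is CP-divisible. For two different factors this fails, because the noise of one can hide the negative rates of the other. We give necessary and sufficient conditions for the P-divisibility of any finite tensor product of dynamical maps, in all finite dimensions, and find that such hiding occurs only for two factors. A product of three or more is P-divisible iff every factor is CP-divisible, provided no subsystem is larger than the rest together. Under the same condition on the dimensions, which is also necessary, P- and CP-divisibility still coincide when the subsystems interact and their one-body noises are correlated. For $k$-body noise they coincide whenever the quantum Hamming bound holds, and they differ once it is violated by a factor of two.
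\end{abstract}

\maketitle

\section{Introduction}

Complete positivity of an open quantum dynamics $\Lambda_t$ is commonly justified by entangling the system with an ancilla that does not evolve and asking that $\Lambda_t\otimes\id$ be positive. Real partners of a system suffer noise of their own. One would like to know when positivity of the joint evolution still forces complete positivity.

Consider a $D$-level system obeying $\dot\Lambda_t=L_t\Lambda_t$, $\Lambda_0=\id$, with $L_t$ continuous in $t$. Preservation of trace and Hermiticity gives the generator the form~\cite{GKS}
\begin{equation}\label{gen}
L_t[\rho]=-i[H_t,\rho]+\sum_{i,j}C_{ij}(t)\Big(F_i\rho F_j^\dag-\tfrac12\{F_j^\dag F_i,\rho\}\Big).
\end{equation}
The noise operators $F_i$ are traceless and Hilbert-Schmidt orthonormal, while $H_t$ and the Kossakowski matrix $C(t)$ are Hermitian. In terms of the propagators $\Lambda_{t,s}=\Lambda_t\Lambda_s^{-1}$, $t\ge s\ge0$, the dynamics is called~\cite{RHP,CM}
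\begin{itemize}
\item P-divisible when all $\Lambda_{t,s}$ are positive,
\item $m$-divisible when all $\Lambda_{t,s}\otimes\id_m$ are positive,
\item CP-divisible, or Markovian, when all $\Lambda_{t,s}$ are completely positive.
\end{itemize}
We use two standard criteria; see~\cite{BN} for both in the time-dependent setting. First, CP-divisibility holds iff $C(t)\ge0$ for all $t$~\cite{GKS,L}. Second, P-divisibility holds iff
\begin{equation}\label{rate}
w_t(\phi,\psi):=\langle\phi|L_t[|\psi\rangle\langle\psi|]|\phi\rangle
=\sum_{i,j}C_{ij}(t)\,u_i\bar u_j\ge0
\end{equation}
for all $t$ and all $\phi\perp\psi$~\cite{K}. Here $u_i=\langle\phi|F_i|\psi\rangle$ are the transition amplitudes.

Benatti, Chru\'sci\'nski and Filippov~\cite{BCF} proved that $\Lambda_t\otimes\Lambda_t$ is P-divisible iff $\Lambda_t$ is CP-divisible, extending a result for semigroups~\cite{BFR}. The equality of the two factors is essential. Benatti, Floreanini and Piani~\cite{BFP} found positive products of two semigroups, one of which is not completely positive. They asked for necessary and sufficient conditions for the positivity of such products, and gave a necessary condition and a separate sufficient one. Benatti and Nichele~\cite{BN} extended both to time-dependent generators and settled the case of two Pauli qubit maps.

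In this paper we characterize P-divisibility for every finite tensor product (Theorem~\ref{thprod}). The theorem of~\cite{BCF} is the case of two equal factors. From three factors on, no relation between the factors is needed, and arbitrarily noisy partners test a system exactly as an inert ancilla of the same total dimension does. We also remove the product structure, allowing interactions together with correlated one-body noise (Theorem~\ref{thone}) or few-body noise (Theorem~\ref{thcount}). Finally, the existence of a generator turns out to be superfluous, both for our equivalence for products and for that of~\cite{BCF} (Proposition~\ref{cont}).

\section{A Non-Markovian Qubit with One and Two Partners}

We begin with an example of hiding. Take the eternally non-Markovian qubit dynamics~\cite{Hall} and a depolarizing partner,
\begin{align}
L^{(1)}_t[\rho]&=\frac12\sum_{k=1}^3\gamma_k(t)(\sigma_k\rho\sigma_k-\rho),\label{enm}\\
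L^{(2)}[\rho]&=\frac g2\sum_{k=1}^3(\sigma_k\rho\sigma_k-\rho),\nonumber
\end{align}
with $\gamma_1=\gamma_2=1$ and $\gamma_3(t)=-\tanh t$. The following is a special case of results in~\cite{BFP,BN}. We recall their argument because it shows the mechanism.

\begin{proposition}\label{hide}
For $g\ge1$ the product $\Lambda^{(1)}_t\otimes\Lambda^{(2)}_t$ is P-divisible, although $\Lambda^{(1)}_t$ is not CP-divisible.
\end{proposition}

\proof Let $\Psi,\Phi$ be the matrices of components of two bipartite vectors $\psi\perp\phi$. Then
\begin{equation}\label{marg}
\Tr_2|\psi\rangle\langle\phi|=\Psi\Phi^\dag,\qquad
\Tr_1|\psi\rangle\langle\phi|=(\Phi^\dag\Psi)^T .
\end{equation}
The squares of these two matrices have equal traces. For $u_k=\langle\phi|\sigma_k\otimes\I|\psi\rangle$ and $v_k=\langle\phi|\I\otimes\sigma_k|\psi\rangle$ this reads $\sum_ku_k^2=\sum_kv_k^2$. Hence $|u_3|^2\le|u_1|^2+|u_2|^2+\sum_k|v_k|^2$, and
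\[
2w_t=|u_1|^2+|u_2|^2-\tanh(t)|u_3|^2+g\sum_k|v_k|^2\ge0 .
\]
\qed

Thus two marginals of $|\psi\rangle\langle\phi|$ constrain each other through their spectra. A third subsystem lifts the constraint, and for equal dimensions this can be seen explicitly.

\begin{proposition}\label{ghz}
Let three $d$-level systems evolve independently, with generators $L_t^{(1)},L_t^{(2)},L_t^{(3)}$. For each eigenvalue $\gamma$ of $C^{(1)}(t)$ there are orthonormal vectors $\phi,\psi$, independent of $L_t^{(2)}$ and $L_t^{(3)}$, such that $w_t(\phi,\psi)=\gamma/d$.
\end{proposition}

\proof Choose the noise operators $G_l$ of the first system so that $C^{(1)}(t)$ is diagonal, with $G_1$ belonging to $\gamma$. Being traceless, $G_1$ has zero diagonal in some orthonormal basis $\{|j\rangle\}$~\cite{Fillmore}. Put
\[
\psi=\frac1{\sqrt d}\sum_{j=1}^d|jjj\rangle,\qquad
\phi=\sqrt d\,(G_1\otimes\I\otimes\I)\psi .
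\]
These vectors are orthonormal, and $\langle\phi|G_l\otimes\I\otimes\I|\psi\rangle=\delta_{l1}/\sqrt d$. An operator $F$ acting on the second or on the third system has amplitude
\[
\frac1{\sqrt d}\sum_j\langle j|G_1^\dag|j\rangle\langle j|F|j\rangle=0 .
\]
The claim follows from~\eqref{rate}. \qed

\begin{remark}
The value $\gamma/d$ is the same as that obtained from a maximally entangled state with an inert ancilla. For~\eqref{enm}, any two qubit partners leave the negative rate $w_t=-\frac12\tanh t$ visible, however strongly they are damped.
\end{remark}

\section{P- and CP-divisibility of Composite Systems}

Consider now $n\ge2$ subsystems, ordered so that
\[
d_1\ge d_2\ge\dots\ge d_n\ge2,\qquad m:=d_2\cdots d_n .
\]
To the generator of a dynamics $\Lambda^{(a)}_t$ of the $a$-th subsystem we associate a Hermitian form on traceless $d_a\times d_a$ matrices,
\[
q^{(a)}_t(M)=\sum_{i,j}C^{(a)}_{ij}(t)\Tr(F^{(a)}_iM)\,\overline{\Tr(F^{(a)}_jM)} .
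\]

\begin{theorem}\label{thprod}
(i) For $n\ge3$, the product $\Lambda^{(1)}_t\otimes\dots\otimes\Lambda^{(n)}_t$ is P-divisible if and only if $\Lambda^{(1)}_t$ is $m$-divisible and all other factors are CP-divisible. In particular, for $d_1\le m$ it is P-divisible if and only if every factor is CP-divisible.

(ii) For $n=2$, the product is P-divisible if and only if
\begin{equation}\label{two}
q^{(1)}_t(M_1)+q^{(2)}_t(M_2)\ge0
\end{equation}
for all $t$ and all traceless $M_1,M_2$ with $\rank M_1\le d_2$ and
\begin{equation}\label{char}
\det(x\I-M_1)=x^{d_1-d_2}\det(x\I-M_2).
\end{equation}
If $d_1=d_2$, it is enough to test pairs of similar matrices.
\end{theorem}

To go beyond products, let $\V\subset M_D(\CC)$ be a linear space containing $\I$. We say that a generator~\eqref{gen} has {\em noise in} $\V$ if it can be written with all $F_i\in\V$. Its Hamiltonian is unrestricted. We call $\V$ {\em rigid} if every P-divisible dynamics with noise in $\V$ is CP-divisible.

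Let $\V_1$ be the space of one-body operators $X_1+\dots+X_n$, where $X_a$ acts on the $a$-th subsystem. Noise in $\V_1$ allows entries $C_{ij}$ that connect different subsystems, as happens in a common bath.

\begin{theorem}\label{thone}
The space $\V_1$ is rigid if and only if $n\ge3$ and $d_1\le m$.
\end{theorem}

Both theorems follow from two lemmas. The first reduces rigidity to finding a single pair of vectors. The second determines which marginals $|\psi\rangle\langle\phi|$ can have.

Call two orthogonal vectors $\psi,\phi$ a {\em separating pair} for $\V$ if
\[
X\in\V,\quad X|\psi\rangle=0,\quad\langle\phi|X=0\quad\Longrightarrow\quad X=0 .
\]

\begin{lemma}\label{crit}
Let $N=\dim\V$ and let $F_1,\dots,F_{N-1}$ be an orthonormal basis of the traceless part of $\V$. The following are equivalent:
\begin{itemize}
\item[(a)] $\V$ is rigid;
\item[(b)] the set $\mathcal R$ of vectors $(\langle\phi|F_i|\psi\rangle)_i$ with $\phi\perp\psi$ is dense in $\CC^{N-1}$;
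\item[(c)] $\V$ has a separating pair.
\end{itemize}
\end{lemma}

\proof If (b) holds, then~\eqref{rate} gives $C(t)\ge0$ by continuity, which is (a).

Suppose that (b) fails. The closure $\overline{\mathcal R}$ is invariant under complex scaling, so it misses some unit vector $z$. By compactness,
\[
\kappa:=\max\{|\langle z,u\rangle|^2:u\in\overline{\mathcal R},\ \|u\|\le1\}<1 .
\]
Take $c>1$ with $c\kappa\le1$. The Hermitian form
\begin{equation}\label{counter}
u\mapsto\|u\|^2-c\,|\langle z,u\rangle|^2
\end{equation}
is nonnegative on $\mathcal R$ and negative at $z$. Its matrix, used as a constant Kossakowski matrix, gives a P-divisible dynamics that is not CP-divisible. So (a) fails.

To compare (b) and (c), write $\eta=\langle\phi|$. The quadric
\[
\mathcal Q=\{(\eta,\psi)\in\CC^{2D}:\eta\psi=0\}
\]
is smooth away from the origin, and $\mathcal R$ is its image under the polynomial map $f(\eta,\psi)=(\eta F_i\psi)_i$. By Chevalley's theorem~\cite{Harris} this image is constructible. It therefore either lies in a proper algebraic subset or contains the complement of one. By Sard's theorem and the submersion theorem, the second case occurs iff ${\rm d}f$ is onto at some nonzero point of $\mathcal Q$.

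The tangent space at such a point is the kernel of the linear form $\delta\eta\,\psi+\eta\,\delta\psi$. Hence ${\rm d}f$ fails to be onto iff there are a nonzero traceless $X_0\in\V$ and $\lambda\in\CC$ with
\[
\delta\eta\,X_0\psi+\eta X_0\,\delta\psi=\lambda(\delta\eta\,\psi+\eta\,\delta\psi)
\]
for all $\delta\eta,\delta\psi$. This says that $X=X_0-\lambda\I$ satisfies $X\psi=0$ and $\eta X=0$. No nonzero multiple of $\I$ satisfies these two equations. Thus ${\rm d}f$ is onto exactly at the separating pairs. \qed

A single vector $\psi$ on which $X\mapsto X\psi$ is injective is a known device for passing from positivity to complete positivity~\cite{Hou}. Such a vector can exist only if $N\le D$, which already excludes $\V_1$ for three qubits, where $N=10$ and $D=8$. Using a pair makes the criterion exact.

For $\phi\perp\psi$, let $M_a$ be the partial trace of $|\psi\rangle\langle\phi|$ over all subsystems but the $a$-th. Let $\mathcal M$ be the closure of the set of tuples $(M_1,\dots,M_n)$ so obtained.

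\begin{lemma}\label{tuples}
For $n\ge3$, $\mathcal M$ consists of all tuples of traceless matrices with $\rank M_1\le m$. For $n=2$, it consists of those that also satisfy~\eqref{char}.
\end{lemma}

The case $n=2$ is a form of Flanders' theorem on the products $AB$ and $BA$~\cite{Flanders}, which Costa Rico and Wolf applied to partial traces~\cite{RW}. We include its short proof, which uses the construction of~\cite{BFR,BFP}.

\medskip
\proof The stated conditions define closed sets. They are necessary by~\eqref{marg}, applied to the cut between the first subsystem and the rest. We prove sufficiency in three steps.

{\em Step 1: $n=2$ and $d_1=d_2$.} By~\eqref{char}, $M_1$ and $M_2$ have triangular forms with the same diagonal. Add to both triangular forms the same arbitrarily small traceless diagonal matrix, chosen to make the diagonal entries distinct and nonzero. We may therefore assume that $M_1$ and $M_2$ are invertible and similar. Then $M_1=SM_2^TS^{-1}$ for some $S$. The choice $\Psi=S$, $\Phi^\dag=M_2^TS^{-1}$ in~\eqref{marg} produces $(M_1,M_2)$, and $\langle\phi|\psi\rangle=\Tr M_1=0$.

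{\em Step 2: $n\ge3$ and $d_1\le m$.} Up to normalization, the amplitudes for $\V_1$ are the components of $(M_1,\dots,M_n)$. By Lemma~\ref{crit} it suffices to exhibit a separating pair.

For each $b\ge3$ choose pairwise non-parallel unit vectors $\chi^b_1,\dots,\chi^b_{d_2}\in\CC^{d_b}$, the first $d_b$ of which form the standard basis. This is possible because $2\le d_b\le d_2$. For $j\le d_2$ set
\[
\chi_j=\chi^3_j\otimes\dots\otimes\chi^n_j,\qquad r_j=|j\rangle\otimes\chi_j\in\CC^m .
\]
Since $d_1\le m$, these vectors extend to an orthonormal family $r_1,\dots,r_{d_1}$. Let $e\in\CC^m$ have all components equal to $1$ in the standard product basis, and define
\begin{align*}
\psi&=\sum_{j=1}^{d_1}|j\rangle\otimes r_j,\\
\phi&=|1\rangle\otimes e-\frac1{d_2-1}\sum_{j=2}^{d_2}|j\rangle\otimes r_j .
\end{align*}
The vector $r_1$ belongs to the product basis, so $\langle e|r_1\rangle=1$ and $\phi\perp\psi$. The operator
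\[
R:=\Tr_1|\psi\rangle\langle\phi|=|r_1\rangle\langle e|-\frac1{d_2-1}\sum_{j=2}^{d_2}|r_j\rangle\langle r_j|
\]
has range ${\rm span}\{r_1,\dots,r_{d_2}\}$, because $e,r_2,\dots,r_{d_2}$ are linearly independent.

Let $X=X_1+\dots+X_n$ satisfy $X|\psi\rangle=0$ and $\langle\phi|X=0$. Write $Y=X_2+Y'$ with $Y'=X_3+\dots+X_n$. Tracing $[X,|\psi\rangle\langle\phi|]=0$ over the first subsystem gives $[Y,R]=0$. In particular $Y$ preserves the range of $R$. Thus, for $j\le d_2$,
\[
Yr_j=\sum_i(X_2)_{ij}\,|i\rangle\otimes\chi_j+|j\rangle\otimes Y'\chi_j
\]
is a combination of the vectors $|i\rangle\otimes\chi_i$. For $i\ne j$ the vectors $\chi_i,\chi_j$ are not parallel, so $(X_2)_{ij}=0$. The component $i=j$ shows that $\chi_j$ is an eigenvector of $Y'$.

For different $b$, the parts of $X_b\chi_j$ orthogonal to the product vector $\chi_j$ are mutually orthogonal. Each of them must therefore vanish, and $\chi^b_j$ is an eigenvector of $X_b$. Taking $j\le d_b$ shows that $X_b$ is diagonal. Hence $Y$ is diagonal in the product basis, and $\langle r_1|Y=y\langle r_1|$ for some $y\in\CC$. Since $\langle r_1|R=\langle e|$,
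\[
\langle e|Y=\langle r_1|RY=\langle r_1|YR=y\langle e| .
\]
No component of $e$ vanishes, so $Y=y\I$. Consequently $X$ acts on the first subsystem alone. As $\psi$ has Schmidt rank $d_1$ across the first cut, $X\psi=0$ forces $X=0$.

{\em Step 3: $d_1>m$.} Take a tuple satisfying the stated conditions. Let $J:\CC^m\to\CC^{d_1}$ be an isometry whose range contains that of $M_1$, and put $M'=J^\dag M_1J$. From $M_1=J(J^\dag M_1)$ we get
\[
\det(x\I-M_1)=x^{d_1-m}\det(x\I-M').
\]
So $(M',M_2,\dots,M_n)$ satisfies the conditions for the dimensions $(m,d_2,\dots,d_n)$, which are covered by Steps 1 and 2.

We may assume that $M'$ is invertible. Indeed, replacing $M_1$ by $M_1+JEJ^\dag$, with $E$ small and traceless, replaces $M'$ by $M'+E$; for $n=2$ we perturb $M_2$ at the same time, as in Step 1. Then $K=M'^{-1}J^\dag M_1$ obeys $KJ=\I$ and $JM'K=M_1$. The substitution
\[
|\psi\rangle\mapsto(J\otimes\I)|\psi\rangle,\qquad\langle\phi|\mapsto\langle\phi|(K\otimes\I)
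\]
acts on the first marginal as $M\mapsto JMK$. It preserves orthogonality and all other marginals. Applied to vectors whose marginals approach $(M',M_2,\dots,M_n)$, it gives vectors whose marginals approach $(M_1,\dots,M_n)$. \qed

\noindent{\bf Proof of Theorem~\ref{thprod}: } For a product dynamics, $w_t(\phi,\psi)=\sum_aq^{(a)}_t(M_a)$. P-divisibility thus means that this sum is nonnegative on $\mathcal M$ for all $t$. Part (ii) follows from Lemma~\ref{tuples} and from the density of similar pairs shown in Step 1.

For $n\ge3$ the $M_a$ vary independently in $\mathcal M$, and each may vanish. The condition therefore splits. For $a\ge2$ it is $q^{(a)}_t\ge0$, which is CP-divisibility. For $a=1$ it is $q^{(1)}_t(M)\ge0$ for all traceless $M$ of rank at most $m$. These $M$ are exactly the traceless products $\Psi\Phi^\dag$ with $\Psi,\Phi$ of size $d_1\times m$. Hence the last condition is~\eqref{rate} for $\Lambda^{(1)}_t\otimes\id_m$. \qed

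\noindent{\bf Proof of Theorem~\ref{thone}: } By Lemma~\ref{crit}, $\V_1$ is rigid iff $\mathcal M$ contains all traceless tuples. By Lemma~\ref{tuples}, this happens iff $n\ge3$ and $d_1\le m$. \qed

Two special cases of Theorem~\ref{thprod} show how little is needed to expose a negative rate.

\begin{corollary}
Let a $d$-level system be accompanied by $\ell\ge2$ independently evolving qubits, with $2^\ell\ge d$. Whatever the dynamics of the qubits, P-divisibility of the whole implies CP-divisibility of the $d$-level system.
\end{corollary}

\begin{corollary}
If $d_2\le d_1\le2d_2$, then $\Lambda^{(1)}_t\otimes\Lambda^{(2)}_t$ is $2$-divisible if and only if both factors are CP-divisible.
\end{corollary}

\begin{remark}
For $d_1=d_2$ and similar matrices, \eqref{two} is the necessary condition found in~\cite{BFP,BN}. It was not expected in~\cite{BFP} to be sufficient, and Theorem~\ref{thprod}(ii) shows that it is. Equal factors and $M_1=M_2$ give back the theorem of~\cite{BCF}.
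\end{remark}

The lemmas also decide whether the theorem of~\cite{BCF} survives when two identical systems feel correlated noise.

\begin{corollary}
Consider two $d$-level systems with noise in $\V_1$ and a Kossakowski matrix invariant under their exchange. Within this class, P-divisibility implies CP-divisibility if and only if $d=2$.
\end{corollary}

\proof By the symmetry, pairs $(M,M)$ are orthogonal to pairs $(M',-M')$ with respect to the form~\eqref{rate}, and the two kinds span all traceless pairs. The first kind always lies in $\mathcal M$. For $d=2$ so does the second, since a traceless $2\times2$ matrix has the same spectrum as its negative. Hence P-divisibility gives $C(t)\ge0$.

For $d\ge3$ take $M={\rm diag}(2,-1,-1,0,\dots,0)$. Then $(M,-M)\notin\mathcal M$. The form~\eqref{counter} built on this direction is exchange invariant and provides a counterexample. \qed

We next dispense with the master equation. As in the study of infinitesimally divisible channels~\cite{WC}, the determinant measures the accumulated dissipation.

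\begin{proposition}\label{cont}
Let $\Lambda^{(a)}_t$ be invertible maps that preserve trace and Hermiticity and are merely continuous in $t$, with $\Lambda^{(a)}_0=\id$. Assume either $n\ge3$ and $d_1\le m$, or $n=2$ and $\Lambda^{(1)}_t=\Lambda^{(2)}_t$. Then the product is P-divisible if and only if every factor is CP-divisible.
\end{proposition}

\proof Only one direction needs an argument. Let $\mathcal S$ be the semigroup of tuples $\Gamma=(\Gamma_a)$ of invertible, trace and Hermiticity preserving maps with positive tensor product. In the second case we also require $\Gamma_1=\Gamma_2$. Each $\Gamma_a$ is positive, as one sees on product inputs. It is thus a contraction in the norm induced by the trace norm on Hermitian matrices.

Let $\nu(\Gamma)$ be the sum of the distances, in that norm, from the $\Gamma_a$ to the completely positive trace preserving maps. Let $\delta(\Gamma)=-\sum_a\ln|\det\Gamma_a|$. Under composition in $\mathcal S$, $\nu$ is subadditive and $\delta$ is additive. We claim that for every $\epsilon>0$,
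\begin{equation}\label{local}
\nu(\Gamma)\le\epsilon\,\delta(\Gamma)
\end{equation}
for all $\Gamma\in\mathcal S$ close enough to the identity.

The splitting~\eqref{gen} into Hamiltonian and dissipative parts is unique~\cite{GKS}. By the inverse function theorem, near the identity we can write $\Gamma_a=\mathcal U_ae^{K_a}$. Here $\mathcal U_a$ is a unitary conjugation, and $K_a$ has the form~\eqref{gen} with $H=0$ and tends to zero as $\Gamma_a\to\id$. Dropping the $\mathcal U_a$ affects neither $\nu$, nor $\delta$, nor membership in $\mathcal S$.

If the claim failed, there would be nonzero tuples $K^{(l)}\to0$ with $e^{K^{(l)}}\in\mathcal S$ violating~\eqref{local}. Put $s_l=\sum_a\|K_a^{(l)}\|$ and pass to a subsequence with $K^{(l)}/s_l\to K\ne0$. Expanding the positive maps $\bigotimes_ae^{K^{(l)}_a}$ to first order shows that the generator $\sum_aK_a$ satisfies~\eqref{rate}. By Theorem~\ref{thprod}, every $K_a$ has a Kossakowski matrix $C^{(a)}\ge0$. Therefore
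\[
\nu(e^{K^{(l)}})\le\sum_a\|e^{K^{(l)}_a}-e^{s_lK_a}\|=o(s_l).
\]
On the other hand, the trace of the superoperator $K_a$ is $-d_a\Tr C^{(a)}$, so
\[
\delta(e^{K^{(l)}})/s_l\to\sum_ad_a\Tr C^{(a)}>0 .
\]
Hence~\eqref{local} holds for large $l$, a contradiction.

Now let $\Gamma=(\Lambda^{(a)}_{t,s})_a$. By uniform continuity, $[s,t]$ can be divided into subintervals whose propagators all obey~\eqref{local}. Summing over them gives $\nu(\Gamma)\le\epsilon\,\delta(\Gamma)$. Since $\epsilon$ is arbitrary, $\nu(\Gamma)=0$. \qed

\begin{remark}
An invertible dynamics is P-divisible iff $\|\Lambda_t[p\rho_1-(1-p)\rho_2]\|_1$ never increases, for all states $\rho_1,\rho_2$ and all $p\in[0,1]$~\cite{CM,WBV}. An increase is a back-flow of information, in the biased version of the criterion of~\cite{BLP}. Back-flow can be superactivated by a second copy of the system~\cite{BCF}. It can be removed again by changing the dynamics of that copy, and restored by duplicating the resulting pair~\cite{BN}. Theorem~\ref{thprod} shows that one further qubit, with any dynamics, already restores it. In the setting of Theorem~\ref{thone}, with $n\ge3$ and $d_1\le m$, absence of back-flow is equivalent to CP-divisibility, and no inert ancilla is required.
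\end{remark}

\section{Few-Body Noise}

For larger noise spaces we obtain a separating pair by counting dimensions. Counting with determinantal varieties is familiar from entanglement theory~\cite{CMW}. What is needed here is a bound on the set of low-rank elements of a prescribed, non-generic space.

\begin{theorem}\label{thcount}
Let $\I\in\V\subset M_D(\CC)$ and $N=\dim\V$.

(i) If $\V$ has a basis of Hilbert-Schmidt orthogonal unitaries and $N\le D$, then $\V$ is rigid.

(ii) If $N\ge2D$, then $\V$ is not rigid.
\end{theorem}

\proof (i) For an orthonormal basis $G_1,\dots,G_N$ of $\V$, the sums $\sum_iG_iG_i^\dag$ and $\sum_iG_i^\dag G_i$ do not depend on the basis. Evaluating them on normalized unitaries gives
\begin{equation}\label{bal}
\sum_iG_iG_i^\dag=\sum_iG_i^\dag G_i=\frac ND\,\I .
\end{equation}
For $1\le r\le D$, let $Z_r$ be the locally closed algebraic set of elements of $\V$ of rank $r$. We first show that, if it is nonempty,
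\begin{equation}\label{dim}
\tau:=\dim Z_r\le2r-1 .
\end{equation}
Pick $X\in Z_r$ near which $Z_r$ is a complex manifold of dimension $\tau$, and let $T\subset\V$ be the tangent space there. Since $Z_r$ is invariant under scaling, $X\in T$. Let $P$ and $Q$ be the orthogonal projectors onto the ranges of $X$ and $X^\dag$.

Along a smooth curve $X(s)$ in $Z_r$ with $X(0)=X$, the Schur complement of the invertible block $PX(s)Q$ vanishes. Thus $(\I-P)X(s)(\I-Q)=O(s^2)$, and every $Y\in T$ has $(\I-P)Y(\I-Q)=0$. In Hilbert-Schmidt norm,
\[
\|PY\|_2^2+\|YQ\|_2^2\ge\|Y\|_2^2,\qquad Y\in T,
\]
and for $Y=X$ the left side equals $2\|X\|_2^2$. Choose the basis so that $G_1=X/\|X\|_2$ and $G_1,\dots,G_\tau$ span $T$. Then, by~\eqref{bal},
\[
\tau+1\le\sum_{i=1}^N\big(\|PG_i\|_2^2+\|G_iQ\|_2^2\big)=\frac{2rN}{D}\le2r ,
\]
which is~\eqref{dim}.

Consider now
\[
I_r=\{(X,\eta,\psi):X\in Z_r,\ \eta X=0,\ X\psi=0\}.
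\]
Its fibres over $Z_r$ are vector spaces of dimension $2(D-r)$, so $\dim I_r\le2D-1$. The fibres of the projection $(X,\eta,\psi)\mapsto(\eta,\psi)$ have dimension at least one at every point, because $X$ can be rescaled. By the theorem on fibre dimensions~\cite{Harris}, the image has dimension at most $2D-2$. These $D$ images cannot cover the quadric $\mathcal Q$, whose dimension is $2D-1$. Any point left over is a separating pair, and Lemma~\ref{crit} applies.

(ii) For $(\eta,\psi)\ne0$, the linear map $X\mapsto(\eta X,X\psi)$ takes values in the space $\{(\alpha,\beta):\alpha\psi=\eta\beta\}$ of dimension $2D-1$. It cannot be injective on $\V$, so there is no separating pair. \qed

\begin{remark}
Neither constant can be improved. The space $M_d(\CC)\otimes\I_{d-1}$ has a basis of orthogonal unitaries, with $N/D=d/(d-1)$ arbitrarily close to $1$. It is not rigid, since the marginals $\Psi\Phi^\dag$ are all singular. Conversely, the Toeplitz matrices form a rigid space with $N=2D-1$. For the basis of shifts, the amplitudes are the coefficients of a product of two arbitrary polynomials of degree less than $D$, the middle coefficient being $\langle\phi|\psi\rangle$. Every polynomial of degree at most $2D-2$ is such a product.
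\end{remark}

For $n\ge2$ systems of dimension $d$ and $k\ge1$, let $\V_k$ be the span of all operators acting on at most $k$ of them. Products of Weyl operators form a basis of orthogonal unitaries, and
\[
N_k:=\dim\V_k=\sum_{j=0}^k\binom nj(d^2-1)^j .
\]
The inequality $N_k\le d^n$ is the quantum Hamming bound~\cite{Gottesman} for $k$ errors and a one-dimensional code space. We need only this inequality, whether or not a code with these parameters exists.

\begin{corollary}\label{hamming}
The space $\V_k$ is rigid if $N_k\le d^n$. It is not rigid if $N_k\ge2d^n$ or $n\le2k$. Moreover,
\begin{itemize}
\item for $d\ge\binom{2k+1}{k}$, it is rigid if and only if $n\ge2k+1$;
\item for each $d\ge4$ and each $k$, these criteria decide all values of $n$ except at most one.
\end{itemize}
\end{corollary}

\proof The claims involving $N_k$ are Theorem~\ref{thcount}. If $n\le2k$, divide the systems into two nonempty groups of size at most $k$. Then $\V_k$ contains the one-body space of this bipartition, which is not rigid by Theorem~\ref{thone}. Hence $\V_k$ is not rigid either.

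For $n\ge2k+1$ and $j\le k$ one has $\binom{n+1}{j}\le2\binom nj$. So the ratio $N_k/d^n$ is multiplied by at most $2/d$ when $n$ grows by one. For $d\ge4$ it therefore lies in the interval $(1,2)$ at most once. Finally, $N_k\le\binom nkd^{2k}$, so the ratio is at most $\binom{2k+1}{k}/d$ at $n=2k+1$ and at all larger $n$. \qed

For example, with arbitrary two-body noise on qubits, P- and CP-divisibility coincide for $n\ge9$ and differ for $n\le6$. For an open chain of qubits with on-site and nearest-neighbour noise one has $N=12n-8$, and by Theorem~\ref{thcount} they coincide for all $n\ge6$.

\section{Conclusions}

We have determined when an arbitrary tensor product of dynamical maps is P-divisible. With two factors, the noise of one system can compensate negative rates of the other, and~\eqref{two} says exactly how far. With three or more factors no compensation is possible. If no subsystem exceeds the rest in dimension, P-divisibility then implies Markovianity, even with interactions and correlated one-body noise. The equivalence found in~\cite{BCF} for two identical copies thus holds without any symmetry, and it extends to $k$-body noise on sufficiently many subsystems of equal dimension.

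Some cases remain open. Corollary~\ref{hamming} leaves the window $d^n<N_k<2d^n$ with $k\ge2$ and $n>2k$, for instance two-body noise on seven or eight qubits. There Lemma~\ref{crit} reduces the question to the rank of a single matrix at a generic pair of orthogonal vectors. Non-invertible dynamics are not covered by our arguments. It would also be useful to bound the size of the negative rate in general, as Proposition~\ref{ghz} does for three systems of equal dimension.

\end{document}
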